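\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\al}{\bm{\alpha}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bet}{\bm{\eta}}
\allowdisplaybreaks

\begin{document}

\title{Quantum statistics of particle emission from a parametrically driven condensate in a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A trapped condensate with modulated interactions emits a pulse of atoms when the drive exceeds a threshold. We find the quantum statistics of this emission, including depletion, for the two-site model of Lai, Yu, and Mueller and for its extension to many leads. Starting from the weak-coupling master equation, we prove limit laws for large atom number $N$. The mean-field threshold broadens into a window of width $N^{-1/3}$, in which a random number of atoms of order $N^{2/3}$ escapes in a time of order $N^{1/3}$. Above this window the number of atoms in the pulse is Gaussian. We obtain its variance in closed form, and for strong drive it is far below that of independent loss. The atoms left behind escape on times of order $N$, following an explicit law which holds at every drive strength.
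\end{abstract}

\maketitle

\section{Introduction}

An instability can turn microscopic fluctuations into a macroscopic signal. Superradiant flashes \cite{gross} and the onset of parametric oscillation \cite{gardiner} are familiar examples. Cold atoms provide another: when the interactions in a Bose-Einstein condensate are modulated strongly enough, density waves grow and jets of atoms leave the trap \cite{clark,fu,mez}. The condensate is not replenished, so the emission consumes the gain that drives it. Here we ask how many atoms are emitted, when they leave, and how much the answers vary between runs.

Lai, Yu, and Mueller \cite{lym} reduced this process to a two-site trap coupled to two leads. Treating the fields as classical and inserting a small seed by hand, they derived amplitude equations which predict a sharp threshold and a pulse of emitted atoms. They suggested that amplified quantum fluctuations might be visible in the statistics of the jets, and proposed studying more leads. Their equations cannot give these statistics, because without a seed they predict no emission at all.

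We keep the quantum fluctuations, allow any number of leads, and take the initial atom number $N$ to be large. Let $\lambda$ be the drive strength in units of the mean-field threshold, and define $\lambda_*$ by
\begin{equation}\label{dual}
\lambda_*e^{-\lambda_*}=\lambda e^{-\lambda},\qquad 0<\lambda_*\le 1 .
\end{equation}
There are three main results. First, for $\lambda-1$ of order $N^{-1/3}$ the emitted number is of order $N^{2/3}$, and its counting statistics converge to those of the diffusion in Eq.~(\ref{sde}). Second, for $\lambda>1$ the number of atoms in the pulse obeys a central limit theorem. The limiting Gaussian is centered at $N(1-\lambda_*/\lambda)$, and its Fano factor (variance over mean) is
\begin{equation}\label{fano}
\mathcal{F}=\left(\frac{\lambda_*}{1-\lambda_*}\right)^2 .
\end{equation}
Third, for every $\lambda>0$ the trap empties on times of order $N$, according to Eq.~(\ref{slow}). Along the way we find the distribution of the pulse delay and of the way the current is shared among the leads.

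Several earlier works bear on these questions. Variants of the lattice model have been studied in mean-field theory \cite{lym1,laili}. Quantum theories of the jets have concentrated on early growth and pair correlations \cite{clark,wu,chih}. Depletion has been included in theories of twin atom beams \cite{bucker} and of lossless parametric amplifiers \cite{xing}. The closest work on threshold statistics is that of Hassler, Kim, and Arndt \cite{hassler}, who treated a continuously pumped oscillator in its steady state. There the gain saturates with the instantaneous intensity, whereas here it falls with the accumulated emission, which leads to a different critical process. The idea of matching a noisy linear stage to a classical pulse with a random delay comes from superradiance \cite{gross,niehof}. The exponents $1/3$ and $2/3$ are known from critical epidemics \cite{ml,bk,dl}, as are central limit theorems for the size of an outbreak \cite{vbml,ab}. Those theorems concern classical jump processes and do not cover coherent pair conversion; both our critical process and our variance differ from theirs. To our knowledge the three results above are new.

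Section~\ref{sec:model} introduces the model and its master equation. Section~\ref{sec:phase} derives exact phase-space identities and bounds. Section~\ref{sec:stat} uses them to obtain the limit laws, and Sec.~\ref{sec:summary} discusses their scope.

\section{Model}\label{sec:model}

The trap has $L\ge2$ sites, labeled by $q$. Every pair is connected by a hopping $J$, and each site is attached to its own semi-infinite lead. With $\hbar=1$,
\begin{align}
\hat H={}&\sum_q\Big[V\hat c_q^\dag\hat c_q+\frac g2\sin(\omega t)\,\hat c_q^{\dag2}\hat c_q^{2}\Big]
-J\sum_{q\ne q'}\hat c_q^\dag\hat c_{q'}\nonumber\\
&-\sum_q\Big[J_c\hat c_q^\dag\hat c_{q,1}+J_l\sum_{n\ge1}\hat c_{q,n}^\dag\hat c_{q,n+1}+\text{H.c.}\Big].
\end{align}
The case $L=2$ is the model of Ref.~\cite{lym}, where the static interaction is likewise set to zero. The trap has a symmetric mode $\hat s=L^{-1/2}\sum_q\hat c_q$ at frequency $\nu_s=V-DJ$, where $D=L-1$. It also has $D$ collective modes $\hat a_j=\sum_qu_j(q)\hat c_q$ at $\nu_a=V+J$, with real orthonormal $u_j$ obeying $\sum_qu_j(q)=0$. We require $|\nu_a|<2J_l<|\nu_s|$, so that only the collective modes decay. At $t=0$ exactly $N$ atoms occupy $\hat s$, and every other mode is empty.

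The leads can be eliminated when $J_c\to0$ with $N$, $g/J_c^2$, and $J_c^2t$ fixed. This is the quantum version of the multiple-scale limit in Ref.~\cite{lym}. At $g=0$ the problem separates into $L$ chains, each containing one trap mode. The return amplitude of a mode of frequency $\nu$ is $\exp\{-i[\nu+J_c^2G_{11}(\nu)]t\}+o(1)$, uniformly for bounded $J_c^2t\ge0$ \cite{davies}. Here $G_{11}$ is the retarded Green's function at the end of a lead. It is real at $\nu_s$, while at $\nu_a$ it gives the decay rate
\begin{equation}
\Gamma=(J_c/J_l)^2\sqrt{4J_l^2-\nu_a^2}.
\end{equation}
We tune $\omega$ to twice the difference of the shifted frequencies $\nu+J_c^2\,\mathrm{Re}\,G_{11}(\nu)$.

Now expand any trap observable, in the rotating frame, in powers of $g$. The interaction has norm at most $gN^2/2$, so this Dyson series converges uniformly and the limit can be taken term by term. By Wick's theorem each integrand is a polynomial in the return amplitudes and their conjugates, multiplied by the drive factors. After replacing these amplitudes by exponentials, the Riemann-Lebesgue lemma removes every term with a nonresonant vertex. The resonant vertices are $(ig/4L)\,\hat{\bm a}^{\dag2}\hat s^2+\text{H.c.}$, where $\hat{\bm a}^2=\sum_j\hat a_j^2$. What remains is the Dyson series for modes coupled to vacuum white noise, whose reduced state obeys \cite{gardiner}
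\begin{align}\label{master}
\partial_t\rho={}&\frac\chi2\big[\hat{\bm a}^{\dag2}\hat s^2-\hat{\bm a}^2\hat s^{\dag2},\rho\big]\nonumber\\
&+\Gamma\sum_j\Big(\hat a_j\rho\hat a_j^\dag-\tfrac12\hat a_j^\dag\hat a_j\rho-\tfrac12\rho\hat a_j^\dag\hat a_j\Big),
\end{align}
with $\chi=g/2L$. All of our results concern Eq.~(\ref{master}) as $N\to\infty$, and involve no further approximation.

The dimensionless drive is $\lambda=2\chi N/\Gamma$. For $L=2$, $\lambda=1$ is the threshold of Ref.~\cite{lym}. From now on we set $\Gamma=1$, so that $2\chi=\lambda/N$. We write $n_s$ and $n_a$ for the numbers of atoms in the symmetric and collective modes, and $K=n_s+n_a$ for the trapped number. The emitted number $M(t)=N-K(t)$ counts the quantum jumps in Eq.~(\ref{master}). It is therefore a classical random process, with joint distributions at different times.

\section{Phase-Space Analysis}\label{sec:phase}

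\subsection{Exact equations of motion}

Let $\E$ denote the average over the Husimi distribution $\pi^{-L}\langle\sigma,\al|\rho|\sigma,\al\rangle$, where $\sigma$ and $\al$ are the coherent-state amplitudes of $\hat s$ and $\hat{\bm a}$. This probability density is a polynomial times a Gaussian. The rules $\hat s^\dag\rho\to\bar\sigma$ and $\hat s\rho\to\sigma+\partial_{\bar\sigma}$, their analogs for $\hat a_j$, and an integration by parts give $\partial_t\E f=\E\,\cL f$, where
\begin{align}\label{gen}
\cL={}&\chi\Big[\sigma^2\bar\al\cdot\partial_{\al}-\al^2\bar\sigma\partial_\sigma
+\tfrac12\al^2\partial_\sigma^2-\tfrac12\sigma^2\partial_{\al}^2+\text{c.c.}\Big]\nonumber\\
&-\tfrac12\big[\al\cdot\partial_{\al}+\text{c.c.}\big]+\partial_{\al}\cdot\partial_{\bar\al}.
\end{align}
Squares of vectors involve no complex conjugation. The second-order part of $\cL$ is indefinite, so $\cL$ does not generate a stochastic process. We only use the identity for $\partial_t\E f$ and the chain rule
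\begin{equation}\label{chain}
\cL f(Z)=\sum_a\partial_af\,\cL Z_a+\frac12\sum_{a,b}\partial_a\partial_bf\,\{Z_a,Z_b\},
\end{equation}
where $\{f,h\}=\cL(fh)-f\cL h-h\cL f$.

Convenient variables, independent of the global phase, are
\begin{gather}
S=|\sigma|^2,\qquad I=|\al|^2,\qquad T=S+I,\nonumber\\
\bm w=\bar\sigma\al=\bxi+i\bet .
\end{gather}
The real vectors $\bxi$ and $\bet$ are the amplified and squeezed quadratures, and $\xi^2+\eta^2=SI$. Direct differentiation gives
\begin{gather}
\cL S=-R,\qquad \cL T=D-I,\nonumber\\
\{S,S\}=\{S,T\}=R,\qquad\{T,T\}=2I,\label{ST}
\end{gather}
where the conversion rate
\begin{equation}\label{R}
R=2\chi(\xi^2-\eta^2)=2\chi(SI-2\eta^2)
\end{equation}
obeys $|R|\le2\chi SI$. For the quadratures,
\begin{align}
\cL\bm w&=\chi S\bar{\bm w}-\tfrac12\bm w-\chi\bar{\bm w}^2\bm w/S,\label{w}\\
\{\xi_j,\xi_{j'}\}&=\tfrac12S(1-\chi S)\delta_{jj'}+\tfrac12\chi\,\mathrm{Re}(\al^2\bar\alpha_j\bar\alpha_{j'}),\label{xixi}\\
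\{\eta_j,\eta_{j'}\}&=\tfrac12S(1+\chi S)\delta_{jj'}-\tfrac12\chi\,\mathrm{Re}(\al^2\bar\alpha_j\bar\alpha_{j'}).
\end{align}
The bracket of $S$ or $T$ with any component of $\bxi$ or $\bet$ is at most $(1+\chi T)\sqrt{SI}$ in magnitude.

The last term of Eq.~(\ref{w}) contains
\begin{align*}
\mathrm{Re}(\bar{\bm w}^2\bm w)&=SI\bxi-2[\eta^2\bxi-(\bxi\cdot\bet)\bet],\\
\bet\cdot\mathrm{Im}(\bar{\bm w}^2\bm w)&=(\xi^2-\eta^2)\eta^2-2(\bxi\cdot\bet)^2 .
\end{align*}
The square bracket has length at most $\eta^2|\bxi|\le SI|\bet|/2$, and the second line has magnitude at most $SI\eta^2$. Hence
\begin{align}
\cL\bxi&=\big[\chi(S-I)-\tfrac12\big]\bxi+\bm e_1,\label{xi}\\
\cL\eta^2&=-(1+2\chi S)\eta^2+\tfrac D2S(1+\chi S)-\tfrac\chi2|\al^2|^2+e_2,\label{eta}
\end{align}
with $|\bm e_1|\le\chi I|\bet|$ and $|e_2|\le2\chi I\eta^2$.

The Husimi variables are simply related to atom numbers. Integrating out the phases shows that $(S,I)$ can be sampled by drawing $(n_s,n_a)$ from $\rho$, and then drawing independent gamma variables with shapes $n_s+1$ and $n_a+D$. In particular $T-K=O(\sqrt N)$ in every moment, and the tail $I>2N$ is exponentially small.

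\subsection{Moment bounds}

Write $\|f\|_p=(\E|f|^p)^{1/p}$ for integer $p\ge1$. Constants $c$ may change from line to line, but never depend on $N$. We will also use \emph{weighted states}, obtained by averaging the conditional state with a weight in $[0,1]$ that depends on the counting record before some time. Afterwards such a state obeys Eq.~(\ref{master}), commutes with $\hat K$, and lies between $0$ and $\rho$.

Equations~(\ref{chain}) and (\ref{ST}) give
\begin{equation}\label{Ip}
\cL I^p\le p(2\chi S-1)I^p+c(1+\chi S)I^{p-1}.
\end{equation}
If $K\le K_0\le N$ in a (possibly weighted) state, the gamma representation gives $\E[SI^p]\le(K_0+1)\E I^p$. Thus
\begin{equation}\label{B1}
\partial_t\|I\|_p\le[2\chi(K_0+1)-1]\,\|I\|_p+c .
\end{equation}
Next, $Y=[N+(N-T)^2]^{1/2}$ obeys $\cL Y^p\le cY^{p-1}(1+I)$. For the full state, in which $\|I\|_p\ge1$, H\"older's inequality yields
\begin{equation}\label{B2}
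\|N-T\|_p\le c\sqrt N+c\int_0^t\|I\|_p\,dt' .
\end{equation}
Finally, fix $\kappa\ge0$. We bound $e_2$ by $\kappa\eta^2$ where $2\chi I\le\kappa$, and by $2\chi SI^2$ elsewhere. For any weighted state, Eq.~(\ref{eta}) then gives
\begin{equation}\label{B3}
\partial_t\E\eta^2\le(\kappa-1)\E\eta^2+cN+c\,\E[I^2;2\chi I>\kappa],
\end{equation}
where the semicolon restricts the average. Initially $\E\eta^2=O(N)$.

\subsection{Passing to the limit}\label{sec:limit}

We will twice use the following criterion. Let $Z_N$ be a vector of real polynomials in the amplitudes, and put $t=t_0+t_s\tau$, where $t_0$ and $t_s$ may depend on $N$. Suppose that, uniformly for $\tau$ in a bounded interval starting at zero, all moments of $Z_N$ are bounded and
\begin{equation}\label{crit}
\E|t_s\cL Z_N-b(Z_N)|+\E|t_s\{Z_N,Z_N\}-A|\to0 .
\end{equation}
Here $b$ is a polynomial vector field and $A$ is a constant positive semidefinite matrix. If $Z_N$ converges in distribution at $\tau=0$, then at each later $\tau$ it converges in distribution to the solution of $dZ=b(Z)d\tau+A^{1/2}dW$, where $W$ is a standard Wiener process. Suppose also that $(N-T)/M_s$ is a fixed affine function of $Z_N$, with $M_s\gg\sqrt N$. Then the joint law of $M/M_s$ at finitely many times converges to that of the same function of $Z$.

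To prove this, apply Eq.~(\ref{chain}) to smooth $f$ of compact support. The averages $\E f(Z_N)$ are equicontinuous in $\tau$, and the laws are tight. Every subsequence therefore has a further subsequence along which the laws converge, and the limit is a weakly continuous solution of the Fokker-Planck equation with coefficients $b$ and $A$. The superposition principle \cite[Theorem 2.5]{trevisan} states that such a probability solution, if $|b|+|A|$ is integrable against it over space and time, consists of the marginals of a solution of the associated martingale problem. Our moment bounds give the integrability. That solution is unique because $b$ is locally Lipschitz, which proves the first assertion.

For the second, weight the state at time $\tau_1$ by $h(M/M_s)$, where $0\le h\le1$ is Lipschitz. Since $T-K=O(\sqrt N)$, this multiplies the Husimi distribution by $h[(N-T)/M_s]$, up to an error of vanishing total mass. The weighted state is dominated by $\rho$, so it also satisfies Eq.~(\ref{crit}) and the moment bounds. We can thus propagate it to the next time by the first assertion and repeat. This builds up the joint laws of the Markov process $Z$.

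\section{Emission Statistics}\label{sec:stat}

\subsection{Threshold behavior}

Let $\epsilon=N^{-1/3}$ and $\lambda=1+\theta\epsilon$, with $\theta$ any fixed real number. We show that
\begin{equation}\label{window}
N^{-2/3}M(N^{1/3}\tau)\to m(\tau)
\end{equation}
in distribution and in all moments, jointly at any finite set of times. The limit is determined by
\begin{equation}\label{sde}
d\bm X=\tfrac12(\theta-m)\bm X\,d\tau+\tfrac12d\bm W,\qquad dm=X^2d\tau,
\end{equation}
where $\bm X$ has $D$ components, $\bm X(0)=0$, and $m(0)=0$.

Take $t_s=1/\epsilon$ and $Z_N=(\bm X,m)$, with $\bm X=\epsilon^2\bxi$ and $m=\epsilon^2(N-T)$. With $K_0=N$, the growth rate in Eq.~(\ref{B1}) is $O(\epsilon)$. For bounded $\tau$, Eqs.~(\ref{B1})--(\ref{B3}) with $\kappa=0$ therefore give, in turn,
\begin{equation}
\|I\|_p\le\frac c\epsilon,\qquad\|N-T\|_p\le\frac c{\epsilon^2},\qquad\E\eta^2\le cN .
\end{equation}
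Since $X^2\le\epsilon SI/N$, all moments of $Z_N$ are bounded. Equations~(\ref{ST}) and (\ref{xi}) can be written exactly as
\begin{align}
\epsilon^{-1}\cL m&=X^2+\epsilon\big[\eta^2/N+I(1-S/N)-D\big],\nonumber\\
\epsilon^{-1}\cL\bm X&=\tfrac12(\theta-m)\bm X-\epsilon\big(\tfrac12\theta m+\lambda\epsilon I\big)\bm X+\epsilon\bm e_1 .
\end{align}
In each line, everything after the first term has mean magnitude $O(\epsilon)$. By Eq.~(\ref{xixi}), $\epsilon^{-1}\{X_j,X_{j'}\}\to\delta_{jj'}/4$ in the mean. The brackets $\epsilon^{-1}\{m,X_j\}$ and $\epsilon^{-1}\{m,m\}$ have mean magnitudes $O(\epsilon)$ and $O(\epsilon^2)$. The criterion of Sec.~\ref{sec:limit} now gives convergence in distribution. Moments converge because all higher moments are bounded.

The sharp threshold is thus replaced by a window in which the emitted number fluctuates on the scale of its mean. The variable $m(\tau)$ is not a constant for $\tau>0$, since by Girsanov's theorem $\bm X$ stays near any given continuous path from the origin with positive probability. The Fano factor consequently grows as $N^{2/3}$. Unlike a critical epidemic \cite{ml,dl}, the process has no absorbing state: vacuum noise acts even at $\bm X=0$.

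The first two moments obey an exact sum rule. It\^o's formula gives $d[X^2+(m-\theta)^2/2]=(D/4)d\tau+\bm X\cdot d\bm W$, so
\begin{equation}\label{sumrule}
\partial_\tau\langle m\rangle-\theta\langle m\rangle+\tfrac12\langle m^2\rangle=D\tau/4 .
\end{equation}
Throughout the window, the mean loss curve therefore determines the variance of the emitted number.

\subsection{Short-time behavior}\label{sec:pulse}

Now fix $\lambda>1$, and define
\begin{equation}
r=\lambda-1,\qquad t_N=r^{-1}\ln(4rN/\lambda).
\end{equation}
In terms of $x=S/N$ and $y=I/N$, the amplitude equations of Ref.~\cite{lym} read
\begin{equation}\label{sir}
\dot x=-\lambda xy,\qquad\dot y=(\lambda x-1)y .
\end{equation}
These are the epidemic equations of Kermack and McKendrick \cite{km}, which conserve $xe^{-\lambda(x+y)}$. Let $(x_0,y_0)$ be the orbit leaving $(1,0)$, with its time origin fixed by $e^{-r\tau}y_0(\tau)\to1$ as $\tau\to-\infty$. It ends at $(x_\infty,0)$, where $x_\infty=\lambda_*/\lambda$. Depletion lowers the gain, so the pulse does not empty the trap, contrary to a remark in Ref.~\cite{lym}.

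We show that the quantum system follows this orbit with a random delay,
\begin{gather}
K(t_N+\tau)/N\to(x_0+y_0)(\tau-\Delta),\nonumber\\
\Delta=-r^{-1}\ln\zeta^2,\label{delay}
\end{gather}
in distribution, jointly at any finite set of times. Here $\bm\zeta$ is a standard Gaussian vector with $D$ components.

For $t\le t_N+O(1)$, Eqs.~(\ref{B1}) and (\ref{B2}) give
\begin{equation}\label{grow}
\|I\|_p\le ce^{rt},\qquad\|N-S\|_p\le c(\sqrt N+e^{rt}).
\end{equation}
Put $\delta=1/(16\lambda)$. Before the time $t_N-\delta\ln N$ we have $\|I/N\|_p\le cN^{-r\delta}$ for every $p$. The last term of Eq.~(\ref{B3}) with $\kappa=1/2$ is then $O(1)$, and $\E\eta^2=O(N)$. After that time we use $\kappa=2\lambda$, for which the last term is exponentially small. It follows that
\begin{equation}\label{etapulse}
\E\eta^2\le cN^{1+2\lambda\delta}=cN^{9/8},\qquad t\le t_N+O(1).
\end{equation}

To describe the initial growth, consider
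\begin{equation}
C(t)=\E\exp\big(ie^{-rt/2}\bm k\cdot\bxi/\sqrt N\big).
\end{equation}
Equation~(\ref{xi}) gives $|\cL\bxi-r\bxi/2|\le\chi(|S-N|+2I)\sqrt{SI}$. Combining this with Eqs.~(\ref{xixi}) and (\ref{grow}), we find for $t\le t_N$ that
\begin{equation}
\dot C=-\frac{2-\lambda}{8}k^2e^{-rt}C+O\big(N^{-1/2}+e^{rt}/N\big).
\end{equation}
The vacuum initial condition gives $C(0)\to e^{-k^2/4}$. Integrating, for fixed $\tau\le0$,
\begin{equation}\label{seed}
C(t_N+\tau)=e^{-\lambda k^2/8r}+O(e^{r\tau})+o(1).
\end{equation}
With $\bm v=\bxi/N$, this says that $e^{-r\tau/2}\bm v$ becomes a standard Gaussian when first $N\to\infty$ and then $\tau\to-\infty$.

For the nonlinear stage take $Z_N=(x,y,\bm v)$ and $t_s=1$. By Eq.~(\ref{etapulse}), condition (\ref{crit}) holds with $A=0$. The drift is given by Eq.~(\ref{sir}) together with
\begin{equation}\label{v}
\dot{\bm v}=\tfrac12[\lambda(x-y)-1]\bm v .
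\end{equation}
From any sequence of $N$, extract a subsequence along which $Z_N$ converges in distribution at $t_N-n$ for every integer $n\ge0$. The limits lie in the compact set $x,y\ge0$, $x+y\le1$, $v^2=xy$, and the flow maps them into one another. They are therefore the marginals of a random solution defined for all $\tau$.

By Eq.~(\ref{grow}), $(x,y)\to(1,0)$ in probability as $\tau\to-\infty$. The conservation law then forces the solution to be either this fixed point or a translate $(x_0,y_0)(\tau-\Delta)$. Equation~(\ref{v}) preserves the direction of $\bm v$, and $v^2=xy$. Hence $e^{-r\tau/2}\bm v$ has a limit $\bm\zeta$ as $\tau\to-\infty$, with $\zeta^2=e^{-r\Delta}$ for a translate and $\bm\zeta=0$ for the fixed point. Equation~(\ref{seed}) identifies $\bm\zeta$ as a standard Gaussian, so the fixed point has probability zero. The limit does not depend on the subsequence, which proves Eq.~(\ref{delay}).

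For two sites the delay $\Delta$ has variance $\pi^2/(2r^2)$. With more sites the fluctuations also select a pattern, since $\alpha_j\bar\alpha_{j'}/N\to y\,\zeta_j\zeta_{j'}/\zeta^2$. Lead $q$ is fed by the mode $\sum_ju_j(q)\hat a_j$. At any given time during the pulse it thus receives the random share $[\sum_ju_j(q)\zeta_j]^2/\zeta^2$ of the current, independently of the delay.

\subsection{Number of atoms in the pulse}\label{sec:clt}

During the pulse, the random delay makes $M$ fluctuate by an amount of order $N$. These large fluctuations disappear once the pulse has ended. For fixed $\lambda>1$ and any times $t$ with $t/\ln N\to\infty$ and $t/\sqrt N\to0$, we show that
\begin{equation}\label{clt}
\frac{M(t)-N(1-x_\infty)}{\sqrt{N(1-x_\infty)}}\to\mathcal N(0,\mathcal F)
\end{equation}
in distribution. The right side is a centered Gaussian whose variance is given by Eq.~(\ref{fano}), whatever the number of leads.

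We first extend the bound on $\eta^2$ beyond the pulse. Fix $x_1$ with $x_\infty<x_1<1/\lambda$, let $t_1=t_N+\tau_1$, and let $\cA$ be the event $K(t_1)\le x_1N$. By Eq.~(\ref{delay}), its probability tends to one when first $N\to\infty$ and then $\tau_1\to\infty$. In the state weighted by the indicator of $\cA$, Eq.~(\ref{B1}) gives
\begin{equation}\label{decay}
\|I\|_p\le c\big[1+Ne^{-(1-\lambda x_1)(t-t_1)/2}\big],\qquad t\ge t_1 .
\end{equation}
We use Eq.~(\ref{B3}) with $\kappa=2\lambda$ until $t_1+\delta\ln N$, so that $\E[\eta^2;\cA]\le cN^{5/4}$ up to that time. From then on Eq.~(\ref{decay}) makes the last term of Eq.~(\ref{B3}) bounded for $\kappa=1/2$, and $\E[\eta^2;\cA]$ relaxes exponentially to $O(N)$. Altogether,
\begin{equation}\label{etaint}
\int_0^{t_1}\!\E\eta^2\,dt'+\int_{t_1}^t\!\E[\eta^2;\cA]\,dt'\le c\big(N^{5/4}\ln N+Nt\big),
\end{equation}
which is $o(N^{3/2})$.

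The main step is to follow the mean-field invariant
\begin{equation}
F=T-N-(N/\lambda)\ln x,
\end{equation}
which is insensitive to the delay. Equations~(\ref{ST}) and (\ref{R}) give the exact relations
\begin{align}
\cL F&=D-\frac{2\eta^2}S+\frac{\xi^2-\eta^2}{2S^2},\label{LF}\\
\{F,F\}&=\frac{4\eta^2}S+\frac R{(\lambda x)^2},\label{FF}
\end{align}
and $\{F,S\}=R[1-1/(\lambda x)]$. Because $\cL S=-R$, the large term in Eq.~(\ref{FF}) is, to leading order, the rate of change of a function of $S$ alone. We can therefore cancel it with the test function
\begin{equation}\label{test}
f=h(F/N)\exp\left(\frac{ikF}{\sqrt N}+\frac{k^2}{2\lambda^2x}\right),
\end{equation}
where $h$ is smooth, has compact support, and obeys $0\le h\le h(0)=1$.

On the support of $f$, $x$ is bounded away from zero and infinity, and $y$ is bounded. Thus $f$ is bounded, while $R$ and $\{F,F\}$ are $O(N)$. Apply Eq.~(\ref{chain}) with $Z=(F,S)$. The term $\partial_Sf\,\cL S$ equals $k^2fR/(2N\lambda^2x^2)$. Since $\partial_F^2f=-k^2f/N+O(N^{-3/2})$, it cancels the part of $\frac12\partial_F^2f\,\{F,F\}$ containing $R$, up to $O(N^{-1/2})$. The other derivatives are $\partial_Ff=O(N^{-1/2})$, $\partial_F\partial_Sf=O(N^{-3/2})$, and $\partial_S^2f=O(N^{-2})$. Hence
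\begin{equation}
|\cL f|\le cN^{-1/2}(1+\eta^2/N).
\end{equation}
By Eq.~(\ref{etaint}), $\E f$ changes between times $0$ and $t$ by at most $o(1)+2\sup|f|\,[1-\Pr(\cA)]$. Letting $\tau_1\to\infty$ after $N\to\infty$,
\begin{equation}\label{cons}
\E f(t)-\E f(0)\to0 .
\end{equation}

Setting $k=0$ shows that $F/N\to0$ in probability at time $t$. Equation~(\ref{decay}) shows that $I/\sqrt N\to0$ in probability, and $x\le x_1+o(1)$ with probability tending to one. These facts imply $x\to x_\infty$. At $t=0$, $S$ is a gamma variable of shape $N+1$, so $F/\sqrt N$ is asymptotically Gaussian with variance $(1-1/\lambda)^2$. Equation~(\ref{cons}) for general $k$ now shows that $F/\sqrt N$ at time $t$ converges to a centered Gaussian of variance
\begin{multline}
\Big(1-\frac1\lambda\Big)^2+\frac1{\lambda^2}\Big(\frac1{x_\infty}-1\Big)\\
=1-x_\infty+x_\infty\Big(1-\frac1{\lambda_*}\Big)^2 .
\end{multline}
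Expanding about $x_\infty$ gives $F=I+[1-1/\lambda_*+o(1)](S-Nx_\infty)$. Therefore $(S-Nx_\infty)/\sqrt N$ converges to a centered Gaussian of variance $(1-x_\infty)\mathcal F+x_\infty$.

It remains to remove the noise added by the Husimi distribution. Given $n_s$, the characteristic function of $(S-n_s)/\sqrt N$ tends in probability to $e^{-k^2x_\infty/2}$. Dividing by this factor shows that $(n_s-Nx_\infty)/\sqrt N$ converges to a centered Gaussian of variance $(1-x_\infty)\mathcal F$. Since $M=N-n_s-n_a$ and $n_a/\sqrt N\to0$ in probability, Eq.~(\ref{clt}) follows.

Near threshold $\mathcal F\simeq(\lambda-1)^{-2}$, which reaches order $N^{2/3}$ at the edge of the critical window. Pair emission is usually expected to make the total count super-Poissonian \cite{mez}, but here $\mathcal F<1$ once $\lambda_*<1/2$, that is, for $\lambda\gtrsim1.76$. A stricter benchmark is independent loss of the same mean fraction, which has variance $Nx_\infty(1-x_\infty)$. Our variance differs from it by the factor $\lambda\lambda_*/(1-\lambda_*)^2$. This is about $0.19$ at $\lambda=5$ and falls as $\lambda^2e^{-\lambda}$, so a strong drive leaves a number-squeezed condensate in the trap.

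One can also compare with the classical jump process whose rates are those in Eq.~(\ref{sir}). The size of a major outbreak in that process has asymptotic variance \cite{vbml,ab}
\begin{equation}
N(1-x_\infty)\,\frac{x_\infty+\lambda_*^2}{(1-\lambda_*)^2}.
\end{equation}
The quantum result lacks the term $x_\infty$ in the numerator, which dominates at strong drive. Coherent and incoherent conversion thus give the same mean-field pulse but different noise.

\subsection{Long-time behavior}

Equation~(\ref{sir}) retains the fraction $\lambda_*/\lambda$ of the atoms forever; for $\lambda\le1$ this is all of them. Spontaneous pair creation eventually removes these atoms. For every fixed $\lambda>0$ and $u>0$, we show that $K(Nu)/N\to\ell(u)/\lambda$ in probability, where $0<\ell<1$ solves
\begin{equation}\label{slow}
\ell+\frac1\ell=\lambda_*+\frac1{\lambda_*}+\frac{D\lambda}2u .
\end{equation}
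This includes $\lambda=1$, where the linearized theory has no steady state.

For $\lambda\le1$ we start from the full state at $t_0=0$. For $\lambda>1$ we start at $t_0=(\ln N)^2$, and all averages refer to the state weighted by $\cA$. In either case $K\le N/\lambda$, and at $t_0$ we have $\E I^2=O(1)$ and $x\to\lambda_*/\lambda$.

Given $(n_s,n_a)$, the mean of $2\chi S-1$ is at most $2\chi(1-n_a)$, and the mean of $I^2$ is $(n_a+D)(n_a+D+1)$. Equation~(\ref{Ip}) therefore gives
\begin{equation}
\partial_t\E I^2\le-4\chi\langle n_a^3\rangle+c\,\E I .
\end{equation}
From $\cL T=D-I$ we have $\int_{t_0}^{Nu}\E I\,dt=O(N)$. Hence $\E I^2=O(N)$ throughout this interval, and $\int\langle n_a^3\rangle\,dt=O(N^2)$. By H\"older's inequality,
\begin{equation}\label{I2}
\int_{t_0}^{Nu}\E I^2\,dt=O(N^{5/3}).
\end{equation}

Write $F/N=\Phi(x)+y$, where $\Phi(x)=x-1-\lambda^{-1}\ln x$ decreases on $(0,1/\lambda]$. Define $\beta$ by
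\begin{equation}
\beta(\Phi(x))=B(x)\equiv\frac{D\lambda x}{2(1+\lambda x)},\qquad0<x\le1/\lambda,
\end{equation}
and continue it as a constant below $\Phi(1/\lambda)$. It is bounded, continuous, and nonincreasing. Differentiating Eq.~(\ref{slow}) shows that $\varphi(u)=\Phi(\ell(u)/\lambda)$ obeys $\varphi'=\beta(\varphi)$.

Let $z=F/N-\varphi(t/N)$. Take $h$ as in Eq.~(\ref{test}), and also even and nonincreasing in $|z|$. Following the perturbed test function method \cite{ek}, set
\begin{equation}
f=h(z)-\frac{2h'(z)\,\eta^2}{N^2x(1+\lambda x)} .
\end{equation}
The second term is $O(I/N)$, so its mean vanishes. It is chosen so that the damping in Eq.~(\ref{eta}) cancels the term $-2\eta^2/S$ in Eq.~(\ref{LF}). Using $\eta^2\le SI$ and the bracket bounds of Sec.~\ref{sec:phase} for the other terms, we obtain
\begin{equation}
(\partial_t+\cL)f=\frac{h'(z)}N\big[B(x)-\beta(\varphi)\big]+O\Big(\frac{1+I^2}{N^2}\Big).
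\end{equation}
By Eq.~(\ref{I2}), the error contributes $O(N^{-1/3})$ to the change in $\E f$. Uniformly in time, $y\to0$ and $\max(x-1/\lambda,0)\to0$ in probability. We may therefore replace $B(x)$ by $\beta(\varphi+z)$, at a total cost $o(1)$.

Monotonicity gives $h'(z)[\beta(\varphi+z)-\beta(\varphi)]\ge0$. Thus $\E h(z)$ can decrease only by $o(1)$. At $t_0$ it is within $o(1)$ of its largest possible value, the trace of the state. Since $h$ can be arbitrarily narrow, $z\to0$ in probability at time $Nu$, and so $x\to\ell(u)/\lambda$. As $K/N-x\to0$, this proves the claim, after letting $\tau_1\to\infty$ when $\lambda>1$.

For large $u$, Eq.~(\ref{slow}) reduces to a two-body loss law. In the original units it reads $K\simeq2L^2\Gamma/(Dg^2t)$, independent of the initial atom number.

\section{Summary and Outlook}\label{sec:summary}

We have extended the mean-field threshold and pulse of Ref.~\cite{lym} to a quantum theory with depletion and any number of leads. Three time scales appear. Above threshold a pulse leaves after a time of order $\ln N$, with a random delay and with number fluctuations given by Eq.~(\ref{fano}). At threshold, of order $N^{2/3}$ atoms leave in a time of order $N^{1/3}$, with statistics governed by Eq.~(\ref{sde}). For any drive, the remaining atoms leave on times of order $N$. The Fano factor and the sum rule (\ref{sumrule}) can be tested by counting atoms, with no need to detect coherence between different jets.

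The order of limits matters: we take weak coupling first and large $N$ second. At finite $J_c$, nonresonant processes can add a slow loss, and we have not bounded their effect uniformly in $N$. This is most relevant to the long-time law. We have also assumed a resonant drive, no static interaction, and a known initial atom number. Detuning and static interactions mix the two quadratures, so the cancellation used in Eq.~(\ref{test}) would have to be reconsidered.

A natural next step is to lift the degeneracy of the collective modes. The mode that grows fastest need not have the lowest threshold, so one pulse could leave the condensate unstable to a second. The joint statistics of such a sequence would bring the lattice model closer to the continuum experiments.

\begin{thebibliography}{99}
\bibitem{gross} M. Gross and S. Haroche, Phys. Rep. \textbf{93}, 301 (1982).
\bibitem{gardiner} C. W. Gardiner and P. Zoller, \emph{Quantum Noise} (Springer, Berlin, 2000).
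\bibitem{clark} L. W. Clark, A. Gaj, L. Feng, and C. Chin, Nature \textbf{551}, 356 (2017).
\bibitem{fu} H. Fu \emph{et al.}, Phys. Rev. Lett. \textbf{121}, 243001 (2018).
\bibitem{mez} T. Me\v{z}nar\v{s}i\v{c} \emph{et al.}, Phys. Rev. A \textbf{101}, 031601(R) (2020), arXiv:1905.10286.
\bibitem{lym} L. Q. Lai, Y. B. Yu, and E. J. Mueller, Phys. Rev. A \textbf{106}, 033302 (2022), arXiv:2205.01900.
\bibitem{lym1} L. Q. Lai, Y. B. Yu, and E. J. Mueller, Phys. Rev. A \textbf{104}, 033308 (2021).
\bibitem{laili} L. Q. Lai and Z. Li, Chin. Phys. B \textbf{33}, 100303 (2024).
\bibitem{wu} Z. Wu and H. Zhai, Phys. Rev. A \textbf{99}, 063624 (2019), arXiv:1804.08251.
\bibitem{chih} L.-Y. Chih and M. Holland, New J. Phys. \textbf{22}, 033010 (2020), arXiv:2001.02315.
\bibitem{bucker} R. B\"ucker \emph{et al.}, Phys. Rev. A \textbf{86}, 013638 (2012), arXiv:1203.5357.
\bibitem{xing} W. Xing and T. C. Ralph, arXiv:2610.39387.
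\bibitem{hassler} F. Hassler, S. Kim, and L. Arndt, SciPost Phys. \textbf{14}, 156 (2023), arXiv:2208.14886.
\bibitem{niehof} C. Niehof, N. S. Bassler, and C. Genes, arXiv:2611.18413.
\bibitem{ml} A. Martin-L\"of, J. Appl. Probab. \textbf{35}, 671 (1998).
\bibitem{bk} E. Ben-Naim and P. L. Krapivsky, Phys. Rev. E \textbf{69}, 050901(R) (2004).
\bibitem{dl} R. G. Dolgoarshinnykh and S. P. Lalley, J. Appl. Probab. \textbf{43}, 892 (2006).
\bibitem{vbml} B. von Bahr and A. Martin-L\"of, Adv. Appl. Probab. \textbf{12}, 319 (1980).
\bibitem{ab} H. Andersson and T. Britton, \emph{Stochastic Epidemic Models and Their Statistical Analysis} (Springer, New York, 2000), Chap.~4.
\bibitem{davies} E. B. Davies, Commun. Math. Phys. \textbf{39}, 91 (1974); J. Derezi\'nski and W. De Roeck, J. Math. Phys. \textbf{48}, 012103 (2007).
\bibitem{trevisan} D. Trevisan, Electron. J. Probab. \textbf{21}, no.~22 (2016).
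\bibitem{km} W. O. Kermack and A. G. McKendrick, Proc. R. Soc. London A \textbf{115}, 700 (1927).
\bibitem{ek} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence} (Wiley, New York, 1986).
\end{thebibliography}

\end{document}
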